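# On the Complexity of Intersection Non-emptiness and Synchronization under Regular Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a regular language $L$, called the constraint. In constrained Intersection Non-emptiness for ideals, the input is a list of DFAs accepting two-sided ideals, and one asks for a word of $L$ that all of them accept. In Constrained Synchronization, the input is a single automaton, and one asks for a reset word in $L$. We determine the complexity of both problems for every regular constraint and obtain a pentachotomy: they are in $\mathsf{AC}^0$, or complete for $\mathsf{L}$, $\mathsf{NL}$, $\mathsf{NP}$, or $\mathsf{PSPACE}$. Which case applies is decidable. Hardness is governed by the factors that can occur only a bounded number of times in a word of $L$. The same five cases determine the worst-case length of a shortest constrained reset word, which is bounded, linear, between quadratic and cubic, $2^{\Theta(\sqrt{n\log n})}$, or $2^{\Theta(n)}$. For star-free inputs, the $\mathsf{NP}$-complete case drops to $\mathsf{NL}$, while $\mathsf{PSPACE}$-completeness persists for ideals of dot-depth $3/2$. To the best of our knowledge, Constrained Synchronization had been classified only for special families of constraints.

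**Keywords:** Intersection Non-emptiness, Ideal Languages, Constrained Synchronization, Star-Free Languages, Complexity

## 1 Introduction

Intersection Non-emptiness asks whether given finite automata accept a common word. It is $\mathsf{PSPACE}$-complete in general [10] and $\mathsf{NP}$-complete over one letter [16]. Arrighi et al. [1] studied it along the Straubing-Thérien and dot-depth hierarchies. They showed that it is in logarithmic space for DFAs accepting shuffle ideals, because witnesses for the individual automata can be concatenated. They also showed that this is fragile: one further input automaton, accepting a finite language, makes the problem $\mathsf{NP}$-hard.

Concatenating witnesses works for all two-sided ideals, that is, languages $I=\Sigma^*I\Sigma^*$. In this work, we fix the further automaton and ask exactly when tractability survives.

This question is closely tied to a classification problem from the theory of synchronization. The reset words of an automaton form an ideal. Fernau et al. [3] introduced the problem of deciding whether this ideal meets a fixed regular language $L$. They classified two-state constraints over at most three letters, gave a polynomial-time algorithm for strongly connected constraint automata, and found $\mathsf{NP}$-complete and $\mathsf{PSPACE}$-complete cases. Hoffmann proved a trichotomy for commutative constraints [4], membership in $\mathsf{NP}$ for sparse constraints [5], and a dichotomy for letter-bounded ones [6]. He also gave a sufficient condition for $\mathsf{PSPACE}$-hardness and classified further small constraint automata [7], and he studied weakly acyclic inputs [8]. These works leave open the classification of all regular constraints, and whether complexities strictly between $\mathsf{P}$, $\mathsf{NP}$, and $\mathsf{PSPACE}$ occur.

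Our first main result settles this, for synchronization and for intersections of ideals alike (Theorem 1). Call a factor of $L$ *transient* if words of $L$ contain only boundedly many disjoint occurrences of it. If the number of transient factors grows exponentially with their length, both problems are $\mathsf{PSPACE}$-complete. Otherwise they are in $\mathsf{NP}$. They are then $\mathsf{NP}$-complete if the transient factors contain arbitrarily long repetitions of some word that are interrupted on both sides, and in $\mathsf{NL}$ if not. The growth of $L$ itself separates $\mathsf{NL}$, $\mathsf{L}$, and $\mathsf{AC}^0$.

Our reductions use a reset letter and a final test letter, as in Rystsov's work on subset problems [15] and in [3, 7]. For a general constraint, such markers cannot be assumed to be rare. Each may occur arbitrarily often, while only their combination at certain distances is transient. We show that a fixed transducer can always extract a bounded number of complete tests from a word of $L$ (Lemma 5). A product construction then makes boundedly many tests no more useful than one (Lemma 7).

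Our second main result is unconditional. The five cases correspond to five growth rates for the length of shortest reset words (Theorem 2). Finally, we return to the star-free setting of [1], where the boundary of tractability moves (Theorem 17).

## 2 Preliminaries

Hardness refers to logspace many-one reductions unless stated otherwise, and to $\mathsf{AC}^0$ reductions for the class $\mathsf{L}$.

A *semiautomaton* has a finite state set $Q$ and a complete deterministic action of an alphabet, written $q\cdot w$. A DFA also has an initial state and accepting states. A word $w$ *resets* a semiautomaton if $|Q\cdot w|=1$. We write $\operatorname{Fact}(K)$ for the set of factors of words of $K$.

Throughout, $L\subseteq\Sigma^*$ is a fixed non-empty regular language. The problem $L$-Ideal-Intersection is defined as follows.

- *Input:* DFAs $A_1,\dots,A_m$ over $\Sigma$, promised to accept ideals.
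- *Question:* Is $L\cap\bigcap_{i}L(A_i)\neq\emptyset$?

The problem $L$-Synchronization is defined as follows.

- *Input:* A semiautomaton $A$ over $\Sigma$.
- *Question:* Does some word of $L$ reset $A$?

For either problem, let $n$ be the total number of states in the input. Let $I$ be the *solution ideal*, that is, $\bigcap_i L(A_i)$ or the set of reset words. Membership of a word in $I$ depends only on the transformation it induces on the $n$ states. We let $\operatorname{rt}_L(n)$ be the maximum length of a shortest reset word in $L$, over all semiautomata with at most $n$ states that have one.

Fix a partial DFA $B$ for $L$ with $k$ states, each lying on an accepting path. *Components* are strongly connected components of $B$. We define three regular languages:

- $F=\operatorname{Fact}(L)$ is the set of labels of paths in $B$.
- $R$ is the set of labels of paths that stay inside one component.
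- $T=F\setminus R$ is the set of *transient* factors.

A path changes its component fewer than $k$ times, and a path inside a component can be closed and repeated. So a non-empty word lies in $R$ exactly if words of $L$ contain arbitrarily many disjoint occurrences of it. In particular, $T$ does not depend on $B$.

Every word of $F$ extends to a word of $L$ by at most $2k$ letters. Hence **an ideal meets $L$ if and only if it meets $F$**, and shortest witnesses differ in length by at most $2k$. We use this without further mention.

A regular language is *sparse* if its number of words of each length is polynomially bounded, and *dense* otherwise. We need the following facts [17].

- A regular language is sparse if and only if every component of its trimmed DFA is a simple cycle or a single state without loops. It is then, effectively, a finite union of *terms* $u_0v_1^*u_1\cdots v_r^*u_r$ with non-empty words $v_i$.
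- A dense regular language contains a set $u\{x,y\}^*z$ with $x\ne y$ and $|x|=|y|$.

An *enclosed loop* is a set $uv^*z$ with $v\neq\varepsilon$, such that $u$ is not a suffix of a power of $v$ and $z$ is not a prefix of a power of $v$. By Lemma 3 below, every dense regular language contains an enclosed loop. So every constraint has exactly one of the *types* in Table 1.

| Type | Condition | Example | Complexity | $\operatorname{rt}_L(n)$ |
|---|---|---|---|---|
| 0 | $L$ finite | $ab$ | in $\mathsf{AC}^0$ | $O(1)$ |
| 1 | $L$ infinite and sparse, no enclosed loop in $T$ | $a^*ba^*$ | $\mathsf{L}$-complete | $\Theta(n)$ |
| 2 | $L$ dense, no enclosed loop in $T$ | $(ba^*b)^*$ | $\mathsf{NL}$-complete | $\Omega(n^2)$, $O(n^3)$ |
| 3 | $T$ sparse, with an enclosed loop | $ba^*b$ | $\mathsf{NP}$-complete | $2^{\Theta(\sqrt{n\log n})}$ |
| 4 | $T$ dense | $a\{b,c\}^*$ | $\mathsf{PSPACE}$-complete | $2^{\Theta(n)}$ |

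*Table 1: The five types of regular constraints.*

**Theorem 1.** *For every regular constraint $L$, both $L$-Ideal-Intersection and $L$-Synchronization have the complexity given in Table 1. The type of $L$ is computable from an automaton for $L$.*

**Theorem 2.** *For every regular constraint $L$, the function $\operatorname{rt}_L$ grows as stated in Table 1.*

For instance, the dense language $b(aa)^*b\cup(ba(aa)^*)^*$ has $T=b(aa)^*b$ and is of type 3. Only the parity of the distance between the two letters $b$ makes these factors transient.

## 3 Transient Factors

We first develop the tools shared by all cases.

### 3.1 Frames

A *frame* over an alphabet $\Gamma$ consists of non-empty words $U,Z\in\Sigma^*$ and a morphism $h\colon\Gamma^*\to\Sigma^*$. The morphism maps the letters to distinct non-empty *codewords* of equal length, and we require:

- **(F1)** For every $w$, the word $U$ occurs in $Uh(w)$ only as a prefix.
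- **(F2)** For every $w\neq\varepsilon$, the word $Z$ is not a prefix of $h(w)Z$.

We call $\langle w\rangle=Uh(w)Z$ a *framed word*. The frame *lies in* a language if all framed words do. It is *comma-free* if every occurrence of a codeword in a word $h(w)$ starts at a multiple of the codeword length.

**Lemma 3.** *Let $K$ be a regular language.*

1. *If $K$ contains an enclosed loop, then a frame over a one-letter alphabet lies in $K$.*
2. *If $K$ is dense, then for every alphabet $\Gamma$, a comma-free frame over $\Gamma$ lies in $K$. Moreover, $K$ contains an enclosed loop.*

**Proof.** (1) Let $uv^*z\subseteq K$ be enclosed. Take $U=uv$, the codeword $v$, and $Z=z$. If $z$ were a prefix of $v^jz$ with $j\ge1$, then by iteration it would be a prefix of a power of $v$. This gives (F2).

Suppose that $U$ occurs in the infinite word $\alpha=uv^\omega$ at an offset $d>0$. Then $v$ occurs in $v^\omega$ at offset $d$, so deleting the first $d$ letters leaves $v^\omega$ unchanged. It therefore leaves $\alpha$ unchanged, too. As $u\ne\varepsilon$, we have $N=d|u||v|\geq|u|$. Deleting $N$ letters from $\alpha$ shows that $u$ is a suffix of $v^{N/|v|}$, a contradiction. This gives (F1).

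(2) Let $u\{x,y\}^*z\subseteq K$ with $x\ne y$ and $|x|=|y|=\ell$. We claim that every occurrence of $xxy$ in a word $t\in\{x,y\}^*$ starts at a multiple of $\ell$.

Number positions from $0$, and let $\delta$ be the first position where $x$ and $y$ differ. Call $i$ a *defect* if $t[i]\ne t[i+\ell]$. If $i$ is a defect and $j=\lfloor i/\ell\rfloor$, then blocks $j$ and $j+1$ of $t$ differ. So $j\ell+\delta$ is a defect with $i-\ell<j\ell+\delta\le i$. Now let $xxy$ occur at position $s$. Then $i=s+\ell+\delta$ is a defect, and none of $s,\dots,i-1$ is. Hence $i=j\ell+\delta$, and $\ell$ divides $s$.

For $\Gamma=\{1,\dots,r\}$, put
$$c_j=xx\,y^j\,x\,y^{r+2-j}\qquad(1\le j\le r+1).$$
By the claim, $xxy$ occurs in a concatenation of such words only at their beginnings. The same therefore holds for every $c_j$. Set $h(j)=c_j$, $U=uc_{r+1}$, and $Z=c_{r+1}z$. The codewords are comma-free, and (F2) is immediate. A further occurrence of $U$ in $Uh(w)$ would give an occurrence of $c_{r+1}$ in $c_{r+1}h(w)$ at a positive offset, which is impossible. Finally, $Uc_1^*Z$ is an enclosed loop. ∎

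**Lemma 4.** *If $T$ contains no enclosed loop, then there are finitely many triples $(v,u,v')$ of possibly empty words such that*
$$T\subseteq\bigcup\operatorname{Fact}(v^*uv'^*)\subseteq F.$$

**Proof.** By Lemma 3, the language $T$ is sparse. Consider one of its terms $u_0v_1^*u_1\cdots v_r^*u_r$. For $1\le i\le r$, write it as $P_iv_i^*S_i$. Since there is no enclosed loop, the following holds for every $i$:

$(*)$ All words of $P_i$ are suffixes of powers of $v_i$, or all words of $S_i$ are prefixes of powers of $v_i$.

Let $i$ be the largest index satisfying the first alternative, or $0$ if there is none. If $i<r$, then $i+1$ satisfies the second alternative. With $v_0=v_{r+1}=\varepsilon$, every word of the term is thus a factor of a word in $v_i^*u_iv_{i+1}^*$. Conversely, every word of this set is a factor of a word of the term. ∎

### 3.2 Scanning for Framed Words

**Lemma 5.** *For every frame, there is a deterministic finite transducer $\Theta$ from $\Sigma$ to $\Gamma\cup\{\triangleright,\triangleleft\}$ that writes at most two symbols per letter and has the following properties. Here $\Theta(t)$ denotes the output on $t$ from the initial state.*

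1. *The symbols $\triangleleft$ in $\Theta(t)$ correspond one-to-one to the occurrences of framed words in $t$. The symbol corresponding to an occurrence of $\langle w\rangle$ is immediately preceded by $\triangleright w$.*
2. *From any state, the input $\langle w\rangle$ produces an output ending in $\triangleright w\triangleleft$. The state reached does not depend on the starting state.*
3. *If the frame lies in $T$, then there is a constant $\kappa\geq 1$ such that every word of $F$ contains at most $\kappa$ occurrences of framed words.*

**Proof.** Consider two distinct occurrences of framed words in one word. By (F2), they start at different positions. By (F1), the prefix $U$ of the later one ends strictly after the part $Uh(w)$ of the earlier one. So they also end at different positions, and their middle parts $h(w)$ are disjoint.

It follows that each position belongs to at most $|U|+|Z|+1$ occurrences. Fix a path in $B$ for a word of $F$. Every transient factor covers one of the fewer than $k$ transitions at which this path changes its component. This proves (3) with $\kappa=k(|U|+|Z|+1)$.

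The transducer stores the last $|U|+|Z|$ letters and *processes* each letter $|Z|$ steps after reading it. It is either idle or holds a buffer shorter than a codeword. Initially, it stores nothing and is idle. A letter is processed as follows.

- If the processed text now ends in $U$, write $\triangleright$ and start with an empty buffer.
- Otherwise, unless idle, append the letter to the buffer. When the buffer reaches the codeword length, write $a$ and empty the buffer if it equals $h(a)$. If it is not a codeword, become idle.
- If a symbol was just written and the $|Z|$ unprocessed letters spell $Z$, also write $\triangleleft$.

Starting from the initial state, $\triangleleft$ is written only when a framed word has just been read. Conversely, let $\langle w\rangle$ be read from any state. When the last letter of $U$ is processed, all stored letters belong to $\langle w\rangle$, and $\triangleright$ is written. From this moment on, the starting state has no influence. By (F1), there is no restart inside $h(w)$, and by (F2), no $\triangleleft$ is written early. So the output from this moment on is $\triangleright w\triangleleft$. This proves (1) and (2). ∎

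For a semiautomaton $C$ over $\Gamma\cup\{\triangleright,\triangleleft\}$, let $\Theta[C]$ be the semiautomaton over $\Sigma$ that runs $\Theta$ and feeds its output to $C$. Its states are pairs, and it has $O(|C|)$ of them. We use two properties.

- **(P1)** If $\triangleright w\triangleleft$ resets $C$, then $\langle w\rangle$ resets $\Theta[C]$. This follows from Lemma 5(2).
- **(P2)** If $t$ resets $\Theta[C]$, then $\Theta(t)$ resets $C$. To see this, consider the pairs whose first component is the initial state of $\Theta$.

For a DFA $D$ over $\Gamma$, define the ideal
$$J(D)=\Sigma^*\,U\,h(L(D))\,Z\,\Sigma^*.$$

**Lemma 6.** *Given DFAs $D_1,\dots,D_m$ over $\Gamma$, with $m\geq1$, one can compute in logarithmic space DFAs for the ideals $J(D_i)$ and a semiautomaton whose set of reset words is $\bigcap_iJ(D_i)$. Both outputs have $O(\sum_i|D_i|)$ states.*

**Proof.** Let $C$ be the disjoint union of the $D_i$ and a sink $\top$. The letter $\triangleright$ sends all states of $D_i$ to its initial state $q_i$. The letter $\triangleleft$ sends accepting states to $\top$ and fixes the others.

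By Lemma 5(1), we have $q_i\cdot\Theta(t)=\top$ if and only if $t\in J(D_i)$. So the part of $\Theta[C]$ over $D_i$ and $\top$ yields a DFA for $J(D_i)$. By (P2), every reset word of $\Theta[C]$ lies in all $J(D_i)$. Conversely, by Lemma 5(2), a word in all $J(D_i)$ resets $\Theta$ and sends the second component of every state to $\top$. ∎

**Lemma 7.** *If a frame over $\Gamma$ lies in $T$, then Intersection Non-emptiness for DFAs over $\Gamma$ reduces to both $L$-Ideal-Intersection and $L$-Synchronization.*

**Proof.** Let $D_1,\dots,D_m$ be given, and take $\kappa$ from Lemma 5. For every tuple $\vec\imath\in\{1,\dots,m\}^\kappa$, let $D_{\vec\imath}$ be the product automaton for $L(D_{i_1})\cap\dots\cap L(D_{i_\kappa})$. Apply Lemma 6 to these polynomially many automata.

If all $D_i$ accept $w$, then $\langle w\rangle\in F$ lies in every $J(D_{\vec\imath})$. Conversely, suppose that the $D_i$ accept no common word, and let $t\in F$. At most $\kappa$ words $w$ have $\langle w\rangle$ occurring in $t$. Choose a rejecting automaton for each of them, and collect the indices in a tuple $\vec\imath$, padded arbitrarily. Then $t\notin J(D_{\vec\imath})$. ∎

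## 4 Inside Logspace

For type 0, only finitely many fixed words have to be tested. This is possible in $\mathsf{AC}^0$, and $\operatorname{rt}_L$ is bounded. For the next two types, we show the following.

**Theorem 8.** *For type 1, both problems are $\mathsf{L}$-complete, and $\operatorname{rt}_L(n)=\Theta(n)$. For type 2, both problems are $\mathsf{NL}$-complete, and $\operatorname{rt}_L(n)$ is $\Omega(n^2)$ and $O(n^3)$.*

The first lemma combines the concatenation argument of [1] with the pair-merging argument used in [3].

**Lemma 9.** *For every constraint, it is decidable in $\mathsf{NL}$ whether the solution ideal $I$ meets $R$. If it does, then $I\cap F$ contains a word of length $O(n^3)$.*

**Proof.** For each component $S$, fix a state in $S$, and let $M_S$ be the set of labels of closed paths at that state. This set is closed under concatenation, and $R=\bigcup_S\operatorname{Fact}(M_S)$. So $I$ meets $R$ if and only if it meets some $M_S$.

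An intersection of ideals meets $M_S$ exactly if each ideal does, since witnesses can be concatenated. Likewise, $M_S$ contains a reset word exactly if every pair of states is merged by a word of $M_S$, since at most $n-1$ successive mergings suffice. Each condition consists of polynomially many reachability tests in graphs with at most $kn^2$ vertices. Both claims follow. ∎

**Lemma 10.** *The solution ideal $I$ meets $v^*uv'^*$ if and only if $v^nuv'^n\in I$.*

**Proof.** Let $v^iuv'^j\in I$, and choose $N\geq i,j,n$ with $N\equiv n\pmod{n!}$. Then $v^Nuv'^N\in I$, because $I$ is an ideal. This word induces the same transformation as $v^nuv'^n$. ∎

**Proof of Theorem 8.** By Lemmata 4 and 10, we only need to consider $R$ and constantly many words of length $O(n)$. These words can be tested in logarithmic space. Lemma 9 then gives the upper bounds for type 2. If $L$ is sparse, every $M_S$ has the form $v^*$, so Lemma 10 also handles $R$. This gives the upper bounds for type 1.

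For the lower bounds, first let $L$ be infinite. We adapt the unary reduction of [1]. Take the configuration graph of a clocked deterministic logspace machine, in which every configuration leads to a unique accepting sink or a unique rejecting sink. Redirect the rejecting sink to the start configuration, and let every letter follow the edges.

If the machine accepts, then all long words send all states to the accepting sink. Otherwise, the start configuration never reaches this sink, and there is no reset word. Viewed as a DFA, the automaton accepts an ideal $\Sigma^d\Sigma^*$ in the first case and $\emptyset$ in the second. So both problems are $\mathsf{L}$-hard. A path of $n$ states ending in a sink shows $\operatorname{rt}_L(n)\ge n-1$.

Now let $L$ be dense. By Lemma 3, a frame over two letters lies in $L$. The ideal $J(D)$ meets $L$ if and only if $L(D)\neq\emptyset$. Non-emptiness of binary DFAs is $\mathsf{NL}$-hard [9], so Lemma 6 gives $\mathsf{NL}$-hardness of both problems.

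Finally, let $C$ be Černý's binary automaton with $m$ states, whose shortest reset word has length $(m-1)^2$ [2]. Let $\triangleright$ and $\triangleleft$ act as the identity. By (P1), the semiautomaton $\Theta[C]$ has a reset word in $L$. By (P2), every such word has length at least $(m-1)^2/2$. ∎

## 5 NP-Completeness

**Theorem 11.** *For type 3, both problems are $\mathsf{NP}$-complete, and $\operatorname{rt}_L(n)=2^{\Theta(\sqrt{n\log n})}$.*

### 5.1 NP-Membership

Membership is known when $L$ itself is sparse [5]. The same idea applies as soon as $T$ is sparse.

**Lemma 12.** *If $T$ is sparse, then both problems are in $\mathsf{NP}$, and $\operatorname{rt}_L(n)\le2^{O(\sqrt{n\log n})}$.*

**Proof.** Lemma 9 deals with $R$. Consider a term $u_0v_1^*\cdots v_r^*u_r$ of $T$. The powers of a transformation of $n$ points have preperiod at most $n$. Their period is at most the maximal order $g(n)$ of a permutation of $n$ points, and $g(n)=2^{O(\sqrt{n\log n})}$ [11]. So if $I$ meets the term, it contains a word of the term with all exponents at most $n+g(n)$. We guess the exponents in binary and compute the induced transformation by repeated squaring. ∎

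### 5.2 NP-Hardness

**Lemma 13.** *If $T$ contains an enclosed loop, then both problems are $\mathsf{NP}$-hard, and $\operatorname{rt}_L(n)\ge2^{\Omega(\sqrt{n\log n})}$.*

**Proof.** By Lemma 3, a frame over one letter $a$ lies in $T$. Intersection Non-emptiness for unary DFAs is $\mathsf{NP}$-hard [16], so Lemma 7 gives hardness.

For the length bound, let $p_1,\dots,p_m$ be the first $m$ primes. Let $D_i$ be the cycle of length $p_i$ that accepts $a^j$ exactly if $p_i$ divides $j+1$. These automata accept a common word. So the semiautomaton from Lemma 6, which has $O(m^2\log m)$ states, has a reset word in $L$.

Any such reset word contains at most $\kappa$ framed words and lies in all $J(D_i)$. Hence it contains some $\langle a^j\rangle$ for which $j+1$ has at least $m/\kappa$ distinct prime divisors. Thus $j+1\ge\lceil m/\kappa\rceil!=2^{\Omega(m\log m)}$, which gives the bound. ∎

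This proves Theorem 11. The length bounds also make the classification effective.

**Corollary 14.** *The type of $L$ is computable.*

**Proof.** An automaton for $T$ can be computed, and finiteness and density are decidable. If $T$ is sparse, compute its terms and test condition $(*)$, which consists of inclusions between regular languages. If it fails, then $T$ contains an enclosed loop. If it always holds, then the proof of Lemma 4 applies, and Lemmata 9 and 10 give $\operatorname{rt}_L(n)=O(n^3)$. By Lemma 13, there is then no enclosed loop. ∎

## 6 PSPACE-Completeness

**Theorem 15.** *For type 4, both problems are $\mathsf{PSPACE}$-complete, and $\operatorname{rt}_L(n)=2^{\Theta(n)}$.*

Both problems are reachability questions in the product of $B$ with the product automaton or the subset automaton of the input. This gives membership in $\mathsf{PSPACE}$ and $\operatorname{rt}_L(n)\le k2^n$. By Lemma 3, a frame over any given alphabet lies in $T$. So Lemma 7 and Kozen's theorem [10] give hardness. It remains to prove the lower bound on the length.

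### 6.1 Long Reset Words

Counters are a standard source of exponential bounds in synchronization [12, 18]. Ours must have linear size, and it must stay slow under arbitrarily many restarts and $\kappa$ tests.

**Lemma 16.** *For every $m\geq1$, there is a semiautomaton $C_m$ over $\{s,f,e,\triangleright,\triangleleft\}$ with $5m+1$ states and the following properties. It has a reset word in $\triangleright\{s,f,e\}^*\triangleleft$. Every reset word with at most $\kappa$ symbols $\triangleleft$ has length at least $2^{m/\kappa}-1$.*

**Proof.** There is a sink $\top$. Every other state has a *position* in $\{0,\dots,m-1\}$. In addition, it either carries a *bit* and a *flag* from $\{0,1\}$ or is *failed*. We picture tokens on the states. The letters act as follows.

- The letter $\triangleright$ keeps the position and sets bit and flag to $0$, also in failed states.
- The letter $s$ decreases the position by one modulo $m$. A token leaving position $0$ *passes*. This requires flag $0$ and sets the flag to $1$.
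- The letter $e$ requires flag $1$ and sets the flag to $0$.
- If the flag is $1$, the letter $f$ requires bit $1$ and sets the bit to $0$. If flag and position are $0$, it sets the bit to $1$. Otherwise, it does nothing.
- The letter $\triangleleft$ sends states with bit $1$ to $\top$ and fixes all others.

A violated requirement leads to the failed state at the new position. Failed tokens keep moving under $s$ and stay failed until the next $\triangleright$.

For $0\le j<m$, apply $s^jfs^{m-j}e$ to a token with flag $0$ at position $i$. If $i<j$, this requires bit $1$ and clears it. If $i=j$, it sets the bit. If $i>j$, it keeps the bit. Position and flag are restored. These words therefore perform the increments of a binary counter with one bit per position. Counting from $0$ to $2^m-1$ gives a word $w$ such that $\triangleright w\triangleleft$ sends every state to $\top$.

Now take a reset word with at most $\kappa$ symbols $\triangleleft$, and place a token on each of the $m$ failed states. The tokens have distinct positions until they reach $\top$, which all of them do. So some $\triangleleft$ sends $r\ge m/\kappa$ tokens to $\top$ at once. Consider these $r$ tokens from the last preceding $\triangleright$ on. During this stretch, they violate no requirement, and no earlier $\triangleleft$ moves them.

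Number them $0,\dots,r-1$ by increasing position at the start of the stretch. They pass in this cyclic order. Each must pass exactly once before the first $e$ and between consecutive letters $e$, and at most once after the last $e$. Hence, at any time, the tokens with flag $1$ are $0,\dots,j-1$ for some $j$. If a token with flag $0$ is at position $0$, it is token $j$.

Let $b_i$ be the bit of token $i$. A letter $f$ changes $b_0,\dots,b_{j-1}$ from $1$ to $0$ and sets at most the bit $b_j$. So it increases $\sum_ib_i2^i$ by at most one. No other letter of the stretch changes this number, which rises from $0$ to $2^r-1$. ∎

Take a frame over $\{s,f,e\}$ in $T$. By (P1), the semiautomaton $\Theta[C_m]$ has a reset word in $L$. For any such word $t$, the word $\Theta(t)$ resets $C_m$ by (P2), and it contains at most $\kappa$ symbols $\triangleleft$ by Lemma 5. Thus $2|t|\ge2^{m/\kappa}-1$, while $\Theta[C_m]$ has $O(m)$ states. This completes the proofs of Theorems 15, 1, and 2.

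### 6.2 Star-Free Ideals

We denote the levels of the dot-depth hierarchy by $\mathcal B_{1/2},\mathcal B_1,\mathcal B_{3/2},\dots$, as in [1]. An ideal is *finitely generated* if it equals $\Sigma^*K\Sigma^*$ for a finite set $K$. Such ideals belong to $\mathcal B_{1/2}$. A language is *locally testable* if it is a Boolean combination of conditions saying that a given word is a prefix, a suffix, or a factor. Such languages belong to $\mathcal B_1$, and marked products of languages in $\mathcal B_1$ belong to $\mathcal B_{3/2}$.

A semiautomaton with $n$ states is *counter-free* if $v^n$ and $v^{n+1}$ act identically for every word $v$. A regular language is star-free if and only if its minimal DFA is counter-free [13].

**Theorem 17.** *If $T$ is sparse, then $L$-Ideal-Intersection for star-free ideals and $L$-Synchronization for counter-free semiautomata are in $\mathsf{NL}$. If $T$ is dense, then:*

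1. *$L$-Ideal-Intersection is $\mathsf{NP}$-complete for finitely generated ideals.*
2. *$L$-Ideal-Intersection is $\mathsf{PSPACE}$-complete for ideals in $\mathcal B_{3/2}$, and hence at every higher level.*
3. *$L$-Synchronization is $\mathsf{PSPACE}$-complete for counter-free semiautomata, under polynomial-time reductions.*

**Proof.** Let $T$ be sparse. Under either promise, replacing a factor $v^{n+1}$ by $v^n$ does not affect membership in $I$. So all exponents in the proof of Lemma 12 can be taken at most $n$. The number of loops in a term is constant, so all choices can be tested in logarithmic space. Lemma 9 handles $R$.

From now on, let $T$ be dense.

(1) Intersection Non-emptiness is $\mathsf{NP}$-hard for binary DFAs accepting finite languages [14, 1]. On such inputs, Lemma 7 produces finitely generated ideals.

For membership, call a word of an ideal *minimal* if no proper factor lies in the ideal. A finitely generated ideal has finitely many minimal words. Suppose that its DFA has at most $n$ states and that $ayb$ is minimal, with letters $a,b$ and $|y|\ge n^2$. The runs on $ay$ and on $y$ repeat a pair of states inside $y$. Pumping gives arbitrarily long words $y'$ such that $ay'b$ is accepted while $ay'$ and $y'b$ are not. These words $ay'b$ are minimal, a contradiction.

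Given a solution in $L$, mark one occurrence of a minimal word for each input ideal. Replace each maximal unmarked stretch by a word of length less than $k$ between the same states of $B$. This yields a solution of polynomial length.

(2) We first put Kozen's construction into locally testable form. Fix a deterministic linear-space machine for a $\mathsf{PSPACE}$-complete language. Write its computations as $\#\gamma_0\#\gamma_1\#\cdots\#\gamma_r\#$, with configurations of a common length $N$ over a fixed alphabet $\Gamma\setminus\{\#\}$.

For $1\le i\le N$, let $D_i$ check this format, the initial and the accepting configuration, and that the $i$-th symbol of each configuration follows from the three corresponding symbols of its predecessor. Counting from the last $\#$, this takes $O(N)$ states. The conditions concern only prefixes, suffixes, and factors of length $O(N)$. So the languages $L(D_i)$ are locally testable, and so are their intersections.

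Apply Lemma 7 with a comma-free frame. A non-empty word belongs to $h(\Gamma^*)$ exactly if it starts with a codeword and every occurrence of a codeword either ends the word or is directly followed by a codeword. This condition is locally testable. Moreover, $y$ is a prefix, suffix, or factor of $w$ exactly if $h(y)$ is one of $h(w)$. Thus every language $h(L(D_{\vec\imath}))$ is locally testable, and $J(D_{\vec\imath})\in\mathcal B_{3/2}$.

(3) Compute the minimal DFAs of the ideals from (2). They are counter-free. If one ideal is empty, output a semiautomaton consisting of two sinks. Otherwise, each DFA has a single accepting state, which is a sink, and the words of its ideal send all states there. Take the disjoint union and identify these sinks. The result is counter-free, and its reset words form the intersection of the ideals. ∎

## 7 Conclusion and Open Problems

We have classified Intersection Non-emptiness for ideals and synchronization under every regular constraint. Both problems follow the same decidable division into five types. Apart from the trivial finite case, every constraint yields a complete problem for $\mathsf{L}$, $\mathsf{NL}$, $\mathsf{NP}$, or $\mathsf{PSPACE}$. So no regular constraint yields an $\mathsf{NP}$-intermediate problem, and none captures a higher level of the polynomial-time hierarchy unless that hierarchy collapses.

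Some questions remain. For type 2, our bounds on $\operatorname{rt}_L$ leave the gap between $n^2$ and $n^3$. This is the gap of Černý's problem, which is the case $L=\Sigma^*$. Theorem 17 does not give the exact complexity for all ideals of dot-depth $1/2$ or $1$, or for piecewise testable ideals. We also have not determined the complexity of computing the type of a given constraint. Finally, it would be interesting to know whether transient factors have a useful counterpart for context-free constraints.
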